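\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coroll}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{examp}{Example}[section]

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\OO{\mathcal O}
\def\RR{\mathcal R}
\def\W{\mathcal W}
\def\HH{\mathbf H}
\def\B{\mathbf B}
\def\x{\mathbf x}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\ka{\varkappa}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}

\begin{document}

\title[B\"acklund--Darboux transformations: a short proof]
{A short proof of the cluster description of generalized
B\"acklund--Darboux transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gekhtman, Shapiro and Vainshtein proved that any two Coxeter--Toda lattices in
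$GL_n$ are related by a birational Poisson map that preserves the Weyl function,
matches the flows, and is given by mutations in a cluster algebra on a space of
rational functions. We give a short proof of this theorem, including the
solution of the inverse problem and the identification of the cluster algebra
with the ring of regular functions. The inverse problem reduces to one linear
relation between neighboring coordinates of a vector. The exchange matrices are
encoded by geometric progressions, so that a single computation covers all the
required mutations. No networks or biorthogonal polynomials are used.
\end{abstract}

\maketitle

\section{Introduction}

This paper revisits the link between Toda flows and cluster algebras found by
Gekhtman, Shapiro and Vainshtein in \cite{GSV}. Our aim is to obtain their main
result by elementary means.

Let $u,v$ be Coxeter elements of $S_n$, $n\ge2$, and let the diagonal torus
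$\HH$ act by conjugation on the double Bruhat cell $G^{u,v}\subset GL_n$. The
quotient $G^{u,v}/\HH$ inherits a Poisson bracket from the standard one on
$GL_n$. The flows generated on it by the Hamiltonians $F_k(X)=\frac1k\tr X^k$
are the {\em Coxeter--Toda flows}; the usual and the relativistic Toda lattices
are among them. Since the work of Moser \cite{Mo}, such systems have been
studied through the {\em Weyl function}
\[
m(\lambda;X)=\left((\lambda\one-X)^{-1}\right)_{11}
=\sum_{j\ge0}\frac{h_j}{\lambda^{j+1}},\qquad h_j=(X^j)_{11}.
\]
For generic $X\in G^{u,v}$ it turns out to lie in
\[
\RR_n=\{Q/P:\ P\text{ monic},\ \deg Q<\deg P=n,\ \gcd(P,Q)=1,\ P(0)\ne0\}.
\]

In \cite{GSV}, each pair $(u,v)$ is assigned a seed made of Hankel determinants
on $\RR_n$, and three theorems are proved.

(i) A generic point of $G^{u,v}/\HH$ is recovered from its Weyl function by
monomial formulas in the variables of this seed.

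(ii) All these seeds belong to one cluster algebra, which, with its stable
variables inverted, is the ring of regular functions on $\RR_n$.

(iii) The mutations leading from one seed to another induce a birational Poisson
map $G^{u,v}/\HH\to G^{u',v'}/\HH$ that preserves the Weyl function and matches
the Coxeter--Toda flows.

\noindent The map in (iii) is the {\em generalized B\"acklund--Darboux
transformation}, and (iii) is the main result. We prove all three statements,
for all pairs of Coxeter elements. They appear below as
Theorems~\ref{invthm}, \ref{clthm} and~\ref{main}, with the same numbers as in
the arXiv version of \cite{GSV}.

There are three simplifications. First, the proof of (i) in \cite{GSV} goes
through path counting, truncated matrices and biorthogonal Laurent polynomials.
We observe that the triangularity of the vectors $X^je_1$ (see \cite{FG3} and
\cite[Lemma~4.3, Corollary~4.2]{GSV}) suffices by itself, and we derive it from
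the single relation~\eqref{local}. Second, the proof of (ii) in \cite{GSV}
treats twelve cases of exchange relations and six types of moves, and then
follows a quiver through long sequences of mutations. We replace all of this by
Lemma~\ref{move}. Third, the Poisson property is obtained in \cite{GSV} from the
theory of networks in an annulus. We only need to know that $\{h_i,h_j\}$ is a
polynomial in the moments on the whole of $GL_n$, and this takes a few lines.

Let us comment on other related work. For the cluster algebra without stable
variables, the exchange relation~\eqref{jacobi} and the labeling of seeds by
Motzkin paths are due to Kedem \cite{Ke} and Di Francesco and Kedem \cite{DK};
see also \cite[Theorem~6.12]{DK}, which relates exchange matrices to monomial
path weights. Writing the rows of an exchange matrix as monomials is a device
from \cite{FZ4}. Our regularity argument is the standard ``starfish'' argument
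\cite{BFZ,FP}, applied in a factorial ring as in \cite{GLS}. Poisson brackets of
Weyl functions were studied in \cite{FG2}, and an R-matrix computation related
to ours appears in \cite{GN}. The inverse problem was later solved for block
matrices \cite{Ge}, and a variant of the cluster structure on $\RR_n$ is used in
\cite{GSV2}. A different approach to B\"acklund--Darboux transformations, valid
for all simple Lie groups, was developed by Lin \cite{Li}, following Fock and
Goncharov \cite{FoG} and Williams \cite{Wi}. It is stated in terms of cluster
coordinates on the cells and trace functions, and it builds on the cluster
structure of double Bruhat cells and on amalgamation. We treat only $GL_n$ and
need neither of these tools.

No result of \cite{GSV} is used in our proofs. Apart from the basic facts on
double Bruhat cells needed to state the theorems, we quote only the Laurent
phenomenon and two classical facts on Hankel determinants. Other results of
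\cite{GSV}, such as the compatibility of the cluster algebra with a Poisson
bracket on $\RR_n$ and the application to $Q$-systems, are not needed and are
not reproved here.

Section~2 contains the background. Section~3 establishes the triangularity
lemma. Statements (i), (ii) and (iii) are proved in Sections~4, 5 and~6,
respectively.

\section{Preliminaries}

We write $[a,b]$ for an interval of integers, $e_i$ for the standard basis
vectors of $\C^n$, and $e_{ij}$ for the matrix units.

\subsection{Double Bruhat cells}
Let $\B_+$ and $\B_-$ be the upper and lower triangular subgroups of $GL_n$, and
let $G^{u,v}=\B_+u\B_+\cap\B_-v\B_-$. Throughout,
$u=s_{i_1}\cdots s_{i_{n-1}}$ and $v=s_{j_1}\cdots s_{j_{n-1}}$ are Coxeter
elements, that is, each transposition $s_i=(i,i+1)$ occurs once in each product.
Put $E_i^-=\one+c_i^-e_{i+1,i}$ and $E_i^+=\one+c_i^+e_{i,i+1}$. By
\cite[Theorem~1.2]{FZ}, the formula
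\begin{equation}\label{factor}
X=X_-X_0X_+=\bigl(E^-_{i_1}\cdots E^-_{i_{n-1}}\bigr)\,\diag(d_1,\dots,d_n)\,
\bigl(E^+_{j_1}\cdots E^+_{j_{n-1}}\bigr)
\end{equation}
identifies the torus of nonzero parameters $c_i^\pm,d_i$ with a dense open
subset of $G^{u,v}$. Conjugation by $\diag(t_1,\dots,t_n)$ fixes $d_i$ and
multiplies $c_i^\pm$ by $(t_i/t_{i+1})^{\pm1}$. Hence $c_i=c_i^+c_i^-$ and $d_i$
are coordinates on a dense torus $(\C^*)^{2n-1}$ in $G^{u,v}/\HH$. The leading
principal $i\times i$ minor of $X$ is $D_i=d_1\cdots d_i$; we set $D_0=1$.

\subsection{Toda flows}
Let $(\xi,\eta)=\tr\xi\eta$, let $\nabla$ be the corresponding gradient, and let
$R(\xi)$ be the strictly upper part of $\xi$ minus its strictly lower part. The
operator $R$ is skew-symmetric, and the standard Poisson--Lie bracket is
\begin{equation}\label{bracket}
\{f,g\}=\tfrac12\bigl(R(\nabla f\,X),\nabla g\,X\bigr)
-\tfrac12\bigl(R(X\nabla f),X\nabla g\bigr).
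\end{equation}
Double Bruhat cells are Poisson submanifolds, and conjugation by $\HH$ preserves
the bracket (see \cite{HKKR}). The bracket on $G^{u,v}/\HH$ is by definition the
restriction of \eqref{bracket} to $\HH$-invariant functions on $G^{u,v}$. The
$k$th Coxeter--Toda flow is $\dot f=\{f,F_k\}$.

\subsection{Cluster algebras}\label{ca}
A {\em seed} consists of free generators $\x=(x_q)$ of a field, divided into
{\em cluster} and {\em stable} variables, and an integer matrix $B=(b_{pq})$.
The rows of $B$ correspond to the cluster variables, its columns correspond to
all the variables, and its square part is skew-symmetric. We record the $p$th
row as the formal Laurent monomial $\hat y_p=\prod_qx_q^{b_{pq}}$.

Write $\hat y_r=N_+/N_-$ with coprime monomials $N_\pm$. The {\em mutation} in
direction $r$ replaces $x_r$ by $\bar x_r=(N_++N_-)/x_r$. It changes the signs
in row $r$ and column $r$ of $B$, and adds to every other entry $b_{pq}$ the
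number
\[
\tfrac12\bigl(|b_{pr}|b_{rq}+b_{pr}|b_{rq}|\bigr)
=[b_{pr}]_+b_{rq}+b_{pr}[-b_{rq}]_+,\qquad [b]_+=\max(b,0).
\]
In terms of monomials, the matrix therefore mutates in two steps:
\begin{itemize}
\item[(M1)] replace $\hat y_p$ by $\hat y_p\hat y_r^{[b_{pr}]_+}$ for $p\ne r$,
and $\hat y_r$ by $\hat y_r^{-1}$;
\item[(M2)] substitute $N_-/\bar x_r$ for $x_r$ in all the monomials.
\end{itemize}

Mutation is an involution, and seeds are considered up to relabeling. The
{\em cluster algebra} is the ring generated by the cluster variables of all
seeds reachable by mutations, the stable variables and their inverses. The
{\em Laurent phenomenon} \cite[Theorem~3.1]{FZ1} says that each of its elements
is a Laurent polynomial in the variables of any one of these seeds.

\subsection{Rational functions and Hankel determinants}
For a sequence $(H_k)_{k\in\Z}$ put
\[
\Delta_i^{(k)}=\det\left(H_{\alpha+\beta+k-i-1}\right)_{\alpha,\beta=1}^i,
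\qquad \Delta_0^{(k)}=1.
\]
Thus $\Delta_i^{(k)}$ involves $H_{k-i+1},\dots,H_{k+i-1}$ and has $H_k$ on the
antidiagonal. The Desnanot--Jacobi identity gives
\begin{equation}\label{jacobi}
\Delta_i^{(k-1)}\Delta_i^{(k+1)}
=\Delta_{i-1}^{(k)}\Delta_{i+1}^{(k)}+\bigl(\Delta_i^{(k)}\bigr)^2.
\end{equation}

Let $P=\lambda^n+p_{n-1}\lambda^{n-1}+\dots+p_0$, $\deg Q<n$ and
$Q/P=\sum_{k\ge0}H_k\lambda^{-k-1}$. By Kronecker's theorem (see \cite{Fu}), $P$
and $Q$ are coprime if and only if $\Delta_n^{(n-1)}\ne0$. For $k\ge0$ we have
\begin{equation}\label{rec}
H_{k+n}+p_{n-1}H_{k+n-1}+\dots+p_0H_k=0.
\end{equation}
On $\RR_n$ we have $p_0\ne0$, so imposing \eqref{rec} for all $k\in\Z$ makes
every $H_k$, and hence every $\Delta_i^{(k)}$, a regular function on $\RR_n$.
Let $\W_n\subset\RR_n$ be given by $H_0=1$, which means that $Q$ is monic. It is
an open subset of $\C^{2n-1}$.

\begin{lemma}\label{coord}
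{\rm (i)} On $\RR_n$ one has
$\Delta_n^{(k+1)}=(-1)^np_0\Delta_n^{(k)}\ne0$ for all $k$.

{\rm (ii)} The ring of regular functions on $\RR_n$ is the localized polynomial
ring
\[
\OO=\C[H_{1-n},\dots,H_n]\bigl[1/\Delta_n^{(0)},\,1/\Delta_n^{(1)}\bigr].
\]
\end{lemma}

\begin{proof}
(i) Expand the last column of $\Delta_n^{(k+1)}$ by \eqref{rec}. Nonvanishing
then follows from Kronecker's theorem.

(ii) Take any $H_{1-n},\dots,H_n$ with $\Delta_n^{(0)}\Delta_n^{(1)}\ne0$.
Equations \eqref{rec} for $k\in[1-n,0]$ form a linear system for the $p_j$ with
determinant $\Delta_n^{(0)}$. They determine $P$, and
$p_0=(-1)^n\Delta_n^{(1)}/\Delta_n^{(0)}\ne0$. Extend the sequence by
\eqref{rec} and put $Q=P\sum_{k\ge0}H_k\lambda^{-k-1}$. As in (i),
$\Delta_n^{(n-1)}\neq0$, so $Q/P\in\RR_n$. This gives a regular inverse to the
map $Q/P\mapsto(H_{1-n},\dots,H_n)$.
\end{proof}

\section{Coxeter double Bruhat cells}

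For $i\in[2,n-1]$, let $\eps_i^-=1$ if $s_i$ stands to the left of $s_{i-1}$ in
$u$, and $\eps_i^-=0$ otherwise. Define $\eps_i^+$ in the same way from
$v^{-1}$, and put $\eps_1^\pm=\eps_n^\pm=0$. Further, let
\[
\eps_i=\eps_i^++\eps_i^-,\qquad a_i^\pm=-(\eps_1^\pm+\dots+\eps_i^\pm),\qquad
\ka_i=a_i^++a_i^-+i-1.
\]
Then $\ka_1=0$ and $\ka_i-\ka_{i-1}=1-\eps_i\in\{-1,0,1\}$. (In \cite{GSV} the
convention is $\eps_1^\pm=1$; the numbers $\ka_1,\dots,\ka_n$ are the same.)

Let $X$ be given by \eqref{factor}. Put $w_j=X^je_1$ for $j\in\Z$, and let $V_i$
be the span of $e_1,\dots,e_i$. Consider the $n\times i$ matrix
\[
W_i^-=\bigl(w_{a_i^-},\ w_{a_i^-+1},\ \dots,\ w_{a_i^-+i-1}\bigr),
\]
and denote by $K_i^-$ the minor in its first $i$ rows, with $K_0^-=1$.

\begin{lemma}\label{flag}
For $i\in[1,n]$, the columns of $W_i^-$ lie in $V_i$, and
\[
K_i^-=K_{i-1}^-\,D_i^{-\eps_i^-}\prod_{j<i}c_j^-d_j^{1-\eps_j^-}.
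\]
\end{lemma}

\begin{proof}
We drop the superscript $-$ in this proof. Let $z=X_-y$, and let the factors of
$X_-$ act on $y$ one at a time. Only $E_i$ changes the $(i+1)$st coordinate, and
it adds to it $c_i$ times the current $i$th coordinate. The latter is $z_i$ if
$E_{i-1}$ has already acted, and $y_i$ otherwise. Hence
\begin{equation}\label{local}
z_{i+1}-y_{i+1}=
\begin{cases}c_iy_i&\text{if }\eps_i=0,\\ c_iz_i&\text{if }\eps_i=1.\end{cases}
\end{equation}

Read \eqref{local} successively for the indices $i+1,i+2,\dots$. If
$\eps_{i+1}=0$, it shows that $y\in V_i$ implies $z\in V_{i+1}$. If
$\eps_{i+1}=1$, it shows that $z\in V_i$ implies $y\in V_{i+1}$. Since $X_0X_+$
preserves every $V_j$, we get $XV_i\subset V_{i+1}$ in the first case and
$X^{-1}V_i\subset V_{i+1}$ in the second. Now $W_{i+1}$ is obtained from $W_i$
by adjoining $X$ times its last column in the first case, and $X^{-1}$ times its
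first column in the second. As $W_1=(e_1)$, the first claim follows by
induction.

For $i\in[0,n-1]$, let $t_i$ be the $(i+1)$st coordinate of $w_{a_i+i}$, so that
$t_0=1$. For $i\ge1$ apply \eqref{local} to $y=X_0X_+w_{a_i+i-1}\in V_i$ and
$z=w_{a_i+i}$. The left-hand side is $t_i$. If $\eps_i=0$, then $a_i=a_{i-1}$
and $y_i=d_it_{i-1}$. If $\eps_i=1$, then $a_i=a_{i-1}-1$ and $z_i=t_{i-1}$. In
both cases $t_i=c_id_i^{1-\eps_i}t_{i-1}$.

Finally, $X^{\eps_i}W_i=(W_{i-1},\,w_{a_{i-1}+i-1})$. Taking the minors in the
first $i$ rows and using the first claim, we obtain
$D_i^{\eps_i}K_i=K_{i-1}t_{i-1}$, which is the second claim.
\end{proof}

The transpose $X^T$ has the form \eqref{factor} for the pair $(v^{-1},u^{-1})$,
with $c_i^+$ and $c_i^-$ interchanged. So the lemma also holds with the
superscript $+$, where $W_i^+$ and $K_i^+$ are built from the vectors
$(X^T)^je_1$ and the numbers $a_i^+$.

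\section{Inverse problem}

We now recover $c_i$ and $d_i$ from the moments $h_j=(X^j)_{11}$, $j\in\Z$.

\begin{theorem}\label{invthm}
Let $X$ be given by \eqref{factor}, and let $\Delta_i^{(k)}$ be the Hankel
determinants of its moments. Then $\Delta_i^{(\ka_i)}$ and
$\Delta_i^{(\ka_i+1)}$ are nonzero for $i\in[1,n]$, and
\begin{equation}\label{cd}
\begin{aligned}
d_i&=\frac{\Delta_i^{(\ka_i+1)}\Delta_{i-1}^{(\ka_{i-1})}}
{\Delta_i^{(\ka_i)}\Delta_{i-1}^{(\ka_{i-1}+1)}},&& i\in[1,n],\\
c_i&=\frac{\Delta_{i-1}^{(\ka_{i-1})}\Delta_{i+1}^{(\ka_{i+1})}}
{\bigl(\Delta_i^{(\ka_i+1)}\bigr)^2}
\left(\frac{\Delta_{i+1}^{(\ka_{i+1}+1)}}{\Delta_{i+1}^{(\ka_{i+1})}}\right)^{\eps_{i+1}}
\left(\frac{\Delta_{i-1}^{(\ka_{i-1}+1)}}{\Delta_{i-1}^{(\ka_{i-1})}}\right)^{2-\eps_i},
&& i\in[1,n-1].
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
The $(\alpha,\beta)$ entry of $(W_i^+)^TX^sW_i^-$ is
$h_{\alpha+\beta+\ka_i+s-i-1}$. By Lemma~\ref{flag}, the matrices $W_i^\pm$
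vanish below row $i$. Therefore, with $\Gamma_i=K_i^+K_i^-\ne0$,
\[
\Delta_i^{(\ka_i)}=\Gamma_i,\qquad \Delta_i^{(\ka_i+1)}=\Gamma_iD_i.
\]
This gives the nonvanishing and the formula for $d_i=D_i/D_{i-1}$. The same
lemma gives $\Gamma_i/\Gamma_{i-1}=D_i^{-\eps_i}\prod_{j<i}c_jd_j^{2-\eps_j}$,
and so
\[
\frac{\Gamma_{i-1}\Gamma_{i+1}}{\Gamma_i^2}
=\frac{c_i\,d_i^{2-\eps_i}D_i^{\eps_i}}{D_{i+1}^{\eps_{i+1}}}
=\frac{c_i\,D_i^2}{D_{i+1}^{\eps_{i+1}}D_{i-1}^{2-\eps_i}}.
\]
This is the formula for $c_i$.
\end{proof}

\begin{coroll}\label{moser}
For $X$ given by \eqref{factor}, the Weyl function belongs to $\W_n$, its
denominator is $\det(\lambda\one-X)$, and $H_j(m(\lambda;X))=h_j$ for all
$j\in\Z$. The resulting map $m_{u,v}:G^{u,v}/\HH\to\W_n$ is birational, with the
inverse given by \eqref{cd}.
\end{coroll}

\begin{proof}
By Cramer's rule, $m(\lambda;X)=Q/P$ with $P=\det(\lambda\one-X)$ and $Q$ monic
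of degree $n-1$. We have $P(0)\ne0$, and by the Cayley--Hamilton theorem the
moments satisfy \eqref{rec} for all $k\in\Z$. As in Lemma~\ref{coord}(i),
$\Delta_n^{(\ka_n)}\ne0$ implies $\Delta_n^{(n-1)}\ne0$, so $P$ and $Q$ are
coprime. This proves the first assertion. By Theorem~\ref{invthm}, formulas
\eqref{cd} give a left inverse of $m_{u,v}$ on the torus $(\C^*)^{2n-1}$. Since
$\W_n$ is irreducible of dimension $2n-1$, the image of the torus is dense, and
the left inverse is a birational inverse.
\end{proof}

\section{Cluster algebra}

\subsection{}
Call a sequence of integers $\ka=(\ka_1,\dots,\ka_{n-1})$ a {\em path} if its
adjacent entries differ by at most $1$ and $\ka_{n-1}\le n-1$. Every pair
$(u,v)$ gives a path, by Section~3. To a path we attach the collection $\x(\ka)$
of cluster variables
\[
x_{0i}=\Delta_i^{(\ka_i)},\qquad x_{1i}=\Delta_i^{(\ka_i+1)},\qquad i\in[1,n-1],
\]
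and stable variables $f_1=\Delta_n^{(n-1)}$ and
$f_2=\Delta_n^{(n-2)}/\Delta_n^{(n-1)}$. All of them are regular on $\RR_n$.

To define the exchange matrix, treat these variables as formal symbols and extend
each pair $x_{0i},x_{1i}$ to a geometric progression in $k\in\Z$:
\[
g_i(k)=x_{0i}\left(\frac{x_{1i}}{x_{0i}}\right)^{k-\ka_i},\qquad
g_0(k)=1,\qquad g_n(k)=f_1f_2^{\,n-1-k}.
\]
As a function on $\RR_n$, $g_i(k)$ equals $\Delta_i^{(k)}$ for
$k\in\{\ka_i,\ka_i+1\}$. For $i=0$ and $i=n$ this is true for all $k$, by
Lemma~\ref{coord}(i). Let $B(\ka)$ be the matrix whose rows are
\begin{equation}\label{rows}
\hat y_{0i}=Y_i(\ka_i+1),\quad \hat y_{1i}=Y_i(\ka_i)^{-1},\qquad
\text{where}\quad Y_i(k)=\frac{g_{i-1}(k)\,g_{i+1}(k)}{g_i(k)^2}.
\end{equation}
The exponent of $x_{tj}$ in $\hat y_{si}$ is
$(-1)^{s+t}C_{ij}(\ka_i-s-\ka_j+t)$, where $C$ is the Cartan matrix of type
$A_{n-1}$. Hence the square part of $B(\ka)$ is skew-symmetric. Put
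$\Sigma(\ka)=(\x(\ka),B(\ka))$.

\begin{remark}
If $\ka$ comes from a pair $(u,v)$, then $\Sigma(\ka)$ is the seed
$\Sigma(\eps)$ of \cite{GSV}. Indeed, since $\ka_i-\ka_{i-1}=1-\eps_i$, the
exponents of $x_{0,i-1},x_{1,i-1},\dots,x_{1,i+1}$ in the monomials \eqref{rows}
are
\[
\begin{pmatrix}
\eps_i-1&2-\eps_i&0&-2&1-\eps_{i+1}&\eps_{i+1}\\
-\eps_i&\eps_i-1&2&0&\eps_{i+1}-2&1-\eps_{i+1}
\end{pmatrix}.
\]
For $i=1$ the first two columns are absent. For $i=n-1$ the last two are
replaced by the exponents
$\left(\begin{smallmatrix}1&\ n-1-\ka_n\\-1&\ \ka_n-n\end{smallmatrix}\right)$
of $f_1,f_2$. These are the rows listed in the proof of
\cite[Theorem~5.1]{GSV}. The functions $H_k$ used there differ from ours only by
the automorphism $M(\lambda)\mapsto-M(-\lambda)$ of $\RR_n$.
\end{remark}

\begin{theorem}\label{clthm}
{\rm (i)} The pairs $\Sigma(\ka)$, where $\ka$ runs over all paths, are seeds of
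one cluster algebra $\A$.

{\rm (ii)} The complex form $\A_\C$ of $\A$, in which $f_1$ and $f_2$ are
inverted, is the ring $\OO$ of regular functions on $\RR_n$.
\end{theorem}

\subsection{}
Both parts follow from one computation.

\begin{lemma}\label{move}
Let $\ka$ and $\ka'$ be paths that differ only in that $\ka'_i=\ka_i+1$. Then
the mutation of $\Sigma(\ka)$ at $x_{0i}$ is $\Sigma(\ka')$, with
$x'_{0i}=x_{1i}$ and $x'_{1i}=\bar x_{0i}$.
\end{lemma}

\begin{proof}
Put $k=\ka_i+1$, so that $\hat y_{0i}=Y_i(k)$, and let $j=i\pm1$. If
$j\in[1,n-1]$, then $\ka_j$ is within $1$ of both $k-1$ and $k$. Hence
$k\in\{\ka_j,\ka_j+1\}$, and $g_j(k)$ is a single variable. If $j=n$, then
$k=\ka'_{n-1}\le n-1$. So in every case $g_j(k)$ has nonnegative exponents and
takes the value $\Delta_j^{(k)}$. It follows that
\[
N_+=g_{i-1}(k)\,g_{i+1}(k),\qquad N_-=x_{1i}^2.
\]
The exchange relation is thus \eqref{jacobi}, and
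$\bar x_{0i}=\Delta_i^{(k+1)}$.

Since $N_-=x_{1i}^2$, skew-symmetry shows that the only positive entry in the
column of $x_{0i}$ is a $2$ in the row of $x_{1i}$. So step (M1) changes just
two rows. As $Y_i$ is a geometric progression, they become
\[
\hat y_{0i}^{-1}=Y_i(k)^{-1},\qquad
\hat y_{1i}\,\hat y_{0i}^2=\frac{Y_i(k)^2}{Y_i(k-1)}=Y_i(k+1).
\]
Step (M2) substitutes $x_{1i}^2/\bar x_{0i}$ for $x_{0i}$. This turns $g_i$ into
the progression with the terms $x_{1i}$, $\bar x_{0i}$ at $k$, $k+1$, which is
$g_i'$, and it leaves the other $g_j$ unchanged. So every $Y_j$ turns into
$Y'_j$. Since $k=\ka'_i$, we have obtained the rows \eqref{rows} for $\ka'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{clthm}]
(i) The polynomials
$\Delta_1^{(0)},\Delta_1^{(1)},\dots,\Delta_n^{(0)},\Delta_n^{(1)}$ bring in the
coordinates $H_0,H_1,H_{-1},H_2,\dots,H_{1-n},H_n$ one at a time, and each has
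degree one in its new coordinate. So they freely generate $\C(\RR_n)$. By
Lemma~\ref{coord}(i), so does $\x(0)$, where $0$ is the zero path. Thus
$\Sigma(0)$ is a seed.

Lowering a largest entry of a path by $1$ gives a path. By repeating this, any
path $\ka$ and the zero path can be brought to a common constant path
$(-N,\dots,-N)$. By Lemma~\ref{move}, $\Sigma(\ka)$ is obtained from $\Sigma(0)$
by mutations.

(ii) For $k\le n-1$, the seed of the constant path $(k,\dots,k)$ contains $H_k$
and $H_{k+1}$. Moreover, $\Delta_n^{(0)}$ and $\Delta_n^{(1)}$ are monomials in
$f_1,f_2$. By Lemma~\ref{coord}(ii), $\OO\subset\A_\C$.

For the converse, recall why $\Delta_i^{(k)}$ is irreducible as a polynomial in
independent variables $H_j$. This is clear for $i=1$. For $i>1$ it has degree
one in $H_{k+i-1}$, with the coefficient $\Delta_{i-1}^{(k-1)}$, which is
irreducible by induction. This coefficient does not divide $\Delta_i^{(k)}$,
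because at $H_j=\delta_{jk}$ it vanishes while $\Delta_i^{(k)}=\pm1$.
Consequently,
\begin{equation}\label{star}
\Delta_i^{(k)},\qquad i\in[1,n-1],\quad k\in[-1,2],
\end{equation}
are irreducible polynomials in $H_{1-n},\dots,H_n$. No two of them involve the
same set of variables, so they are pairwise coprime in the factorial ring $\OO$.

Changing one entry of the zero path to $\pm1$ gives a path. By Lemma~\ref{move},
every mutation of $\Sigma(0)$ therefore replaces some $\Delta_i^{(0)}$ by
$\Delta_i^{(2)}$, or some $\Delta_i^{(1)}$ by $\Delta_i^{(-1)}$. Write an
element of $\A$ as a reduced fraction over $\OO$, and suppose that a prime $\pi$
divides the denominator. The stable variables are units in $\OO$. So, by the
Laurent phenomenon, $\pi$ divides a cluster variable $x$ of $\Sigma(0)$, and it
also divides a cluster variable of the seed obtained by mutating at $x$. These
are two different members of \eqref{star}, a contradiction. Hence
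$\A_\C\subset\OO$.
\end{proof}

\section{Coxeter--Toda lattices}

Let $(u,v)$ and $(u',v')$ be pairs of Coxeter elements, with paths $\ka$ and
$\ka'$. The generalized B\"acklund--Darboux transformation of \cite{GSV} is
\[
\sigma_{u,v}^{u',v'}=\rho_{u',v'}\circ T\circ\tau_{u,v}:\
G^{u,v}/\HH\to G^{u',v'}/\HH.
\]
Here $\tau_{u,v}=\x(\ka)\circ m_{u,v}$ evaluates the variables of $\Sigma(\ka)$
at the Weyl function. The map $T$ is the change of variables given by any
sequence of mutations from $\Sigma(\ka)$ to $\Sigma(\ka')$; such a sequence
exists by Theorem~\ref{clthm}(i). Finally, $\rho_{u',v'}$ is the monomial map
given by \eqref{cd} for $(u',v')$, with $\Delta_n^{(k)}$ read as
$f_1f_2^{\,n-1-k}$.

\begin{theorem}\label{main}
The map $\sigma=\sigma_{u,v}^{u',v'}$ is birational and preserves the Weyl
function. It is Poisson for the brackets induced by \eqref{bracket}, and for
every $k$ it takes the $k$th Coxeter--Toda flow on $G^{u,v}/\HH$ to the $k$th
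Coxeter--Toda flow on $G^{u',v'}/\HH$.
\end{theorem}

We need one fact about the bracket, and it does not involve the cells.

\begin{lemma}\label{closed}
For $i,j\ge1$, the function $\{h_i,h_j\}$ on $GL_n$ is a polynomial in
$h_1,h_2,\dots$.
\end{lemma}

\begin{proof}
Put $E=e_{11}$. Then $\nabla h_j=\sum_{a=0}^{j-1}X^aEX^{j-1-a}$, and so
\[
\delta_j:=\nabla h_j\,X-X\nabla h_j=EX^j-X^jE.
\]
The matrix $EX^j$ is supported on the first row and $X^jE$ on the first column.
Hence $R(\delta_j)=EX^j+X^jE-2h_jE$. Since $R$ is skew-symmetric,
\eqref{bracket} can be rewritten as
\[
2\{h_i,h_j\}=\bigl(R(\delta_i),\nabla h_j\,X\bigr)
-\bigl(X\nabla h_i,R(\delta_j)\bigr).
\]
This is a combination of traces of words in $X$ and $E$ that contain $E$, with
coefficients in $\Z[h_i,h_j]$. Each such trace is a product of moments, because
$EX^aE=h_aE$ and $\tr EX^a=h_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
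The components of $T$ are Laurent polynomials. So $T\circ\x(\ka)=\x(\ka')$ at
every point of $\RR_n$ where no component of $\x(\ka)$ vanishes. By
Theorem~\ref{invthm}, the Weyl function of any matrix \eqref{factor} is such a
point. By Corollary~\ref{moser}, $\rho_{u',v'}\circ\x(\ka')=m_{u',v'}^{-1}$ on
$\W_n$. Therefore
\[
\sigma=m_{u',v'}^{-1}\circ m_{u,v}.
\]
Thus $\sigma$ is birational, does not depend on the chosen mutations, and
preserves the Weyl function. In particular, $\sigma^*h_j=h_j$ for all $j$.

By Lemma~\ref{closed}, $\{h_i,h_j\}$ is given by the same polynomial in the
moments on both quotients, so $\sigma^*\{h_i,h_j\}=\{\sigma^*h_i,\sigma^*h_j\}$
for $i,j\ge1$. These moments generate the function field of either quotient.
Indeed, that field is $\C(\W_n)$ by Corollary~\ref{moser}, and equations
\eqref{rec} for $k\in[0,n-1]$ determine $P$, and then $Q$, rationally from
$H_1,\dots,H_{2n-1}$. By the Leibniz rule, $\sigma$ is Poisson.

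Finally, $\sigma$ preserves the denominator $\det(\lambda\one-X)$ of the Weyl
function, and hence every $F_k$. Being Poisson, it matches the flows that these
Hamiltonians generate.
\end{proof}

\begin{examp}
Suppose that $\ka'$ is obtained from $\ka$ by raising $\ka_i$ by $1$, where
$i\in[2,n-1]$. Formulas \eqref{cd} say that $c_j=Y_j(\ka_j+1)$ and that $D_j$ is
the common ratio of the progression $g_j$. By \eqref{jacobi}, the values of the
old and the new progressions are related by
$g'_i(k)=g_i(k)(1+c_i)^{k-\ka_i-1}$. Hence $\sigma$ is given by
\[
d_i'=d_i(1+c_i),\quad d'_{i+1}=\frac{d_{i+1}}{1+c_i},\quad
c_i'=\frac{c_id_{i+1}}{d_i(1+c_i)^2},\quad
c'_j=c_j(1+c_i)^{\ka_j-\ka_i},
\]
where $j=i\pm1$ and $j\le n-1$. The remaining coordinates do not change. Compare
this with the table of elementary transformations in \cite[Section~6]{GSV}.
\end{examp}

\begin{thebibliography}{99}

\bibitem{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, {\em Cluster algebras
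III: Upper bounds and double Bruhat cells}, Duke Math. J. {\bf 126} (2005),
1--52.

\bibitem{DK} P.~Di Francesco and R.~Kedem, {\em $Q$-systems, heaps, paths and
cluster positivity}, Comm. Math. Phys. {\bf 293} (2010), 727--802;
arXiv:0811.3027.

\bibitem{FG2} L.~Faybusovich and M.~Gekhtman, {\em Poisson brackets on rational
functions and multi-Hamiltonian structure for integrable lattices}, Phys. Lett.
A {\bf 272} (2000), 236--244.

\bibitem{FG3} L.~Faybusovich and M.~Gekhtman, {\em Inverse moment problem for
elementary co-adjoint orbits}, Inverse Problems {\bf 17} (2001), 1295--1306.

\bibitem{FoG} V.~Fock and A.~Goncharov, {\em Cluster $\mathcal X$-varieties,
amalgamation, and Poisson--Lie groups}, in: Algebraic geometry and number
theory, Progr. Math. {\bf 253}, Birkh\"auser, 2006, 27--68.

\bibitem{FP} S.~Fomin and P.~Pylyavskyy, {\em Tensor diagrams and cluster
algebras}, Adv. Math. {\bf 300} (2016), 717--787.

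\bibitem{FZ} S.~Fomin and A.~Zelevinsky, {\em Double Bruhat cells and total
positivity}, J. Amer. Math. Soc. {\bf 12} (1999), 335--380.

\bibitem{FZ1} S.~Fomin and A.~Zelevinsky, {\em Cluster algebras I: Foundations},
J. Amer. Math. Soc. {\bf 15} (2002), 497--529.

\bibitem{FZ4} S.~Fomin and A.~Zelevinsky, {\em Cluster algebras IV:
Coefficients}, Compos. Math. {\bf 143} (2007), 112--164.

\bibitem{Fu} P.~A.~Fuhrmann, {\em A polynomial approach to linear algebra},
Springer, 1996.

\bibitem{GLS} C.~Gei\ss, B.~Leclerc and J.~Schr\"oer, {\em Factorial cluster
algebras}, Doc. Math. {\bf 18} (2013), 249--274.

\bibitem{Ge} M.~Gekhtman, {\em Inverse moment problem for non-Abelian Coxeter
double Bruhat cells}, Methods Funct. Anal. Topology {\bf 22} (2016), 117--136.

\bibitem{GN} M.~Gekhtman and I.~Nenciu, {\em Multi-Hamiltonian structure for the
finite defocusing Ablowitz--Ladik equation}, Comm. Pure Appl. Math. {\bf 62}
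(2009), 147--182.

\bibitem{GSV} M.~Gekhtman, M.~Shapiro and A.~Vainshtein, {\em Generalized
B\"acklund--Darboux transformations for Coxeter--Toda flows from a cluster
algebra perspective}, Acta Math. {\bf 206} (2011), 245--310; arXiv:0906.1364.

\bibitem{GSV2} M.~Gekhtman, M.~Shapiro and A.~Vainshtein, {\em A generalized
cluster structure on $GL_n$ via birational Poisson maps}, arXiv:2603.12486.

\bibitem{HKKR} T.~Hoffmann, J.~Kellendonk, N.~Kutz and N.~Reshetikhin,
{\em Factorization dynamics and Coxeter--Toda lattices}, Comm. Math. Phys.
{\bf 212} (2000), 297--321.

\bibitem{Ke} R.~Kedem, {\em $Q$-systems as cluster algebras}, J. Phys. A
{\bf 41} (2008), 194011.

\bibitem{Li} M.~S.~Lin, {\em Generalized B\"acklund--Darboux transformations for
Coxeter--Toda systems on simple Lie groups}, arXiv:2410.17568.

\bibitem{Mo} J.~Moser, {\em Finitely many mass points on the line under the
influence of an exponential potential -- an integrable system}, Lecture Notes in
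Phys. {\bf 38}, Springer, 1975, 467--497.

\bibitem{Wi} H.~Williams, {\em $Q$-systems, factorization dynamics, and the
twist automorphism}, Int. Math. Res. Not. (2015), no.~22, 12042--12069.

\end{thebibliography}

\end{document}
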